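\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\TS}{\mathit{TS}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\AP}{\mathit{AP}}
\newcommand{\Inv}{\mathcal{I}}
\newcommand{\vis}{\mathrm{vis}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\rtr}[1]{\xrightarrow{#1}_r}
\newcommand{\sdiff}{\mathbin{\triangle}}

\title{A Short Correctness Proof for\\ Stutter-Preserving Stubborn Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stubborn sets are a form of partial-order reduction that is used for checking linear-time properties.
Neele, Valmari and Willemse discovered that the classical stubborn set conditions can lose stutter traces, and proved that a stronger commutation condition restores stutter-trace equivalence.
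We give a shorter, self-contained proof of their theorem, consisting of two lemmata, an induction and a descent argument.
It treats an action together with the change of labelling that it causes as a single letter, and it only ever reorders finite paths.
As in the original statement, only the reduced system has to be finite.
We show with a counter-example that one lemma of the earlier proof needs more than this, so our argument also closes a gap.
\end{abstract}

\section{Introduction}

\emph{Partial-order reduction} (POR) makes model checking cheaper by exploring, in every state, only some of the available actions.
Its best-known forms are ample sets~\cite{Pel96}, persistent sets~\cite{God96} and \emph{stubborn sets}~\cite{Val92,VH17}.
To check formulae of LTL without the next operator, one wants the reduced system to have the same traces as the full system, up to repetition of state labels~\cite{BK08}.

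For stubborn sets, this property was claimed in~\cite{Val92}.
Neele, Valmari and Willemse~\cite{NVW20,NVW21} found that the conditions used there preserve the order of visible actions, but not necessarily the sequence of state labels.
They replaced the commutation condition \textbf{D1} by a stronger condition \textbf{D1'} and showed that this suffices.
Their detailed proof~\cite{NVW21} has two rounds.
The first concerns actions and takes five lemmata, four of which deal with infinite paths.
The second adds a lemma on state labels and describes how the first round should be reworked to take labels into account.

We prove the same theorem in a single round, with two lemmata.
The reduced path is still built with the two moves of Valmari~\cite{Val92}: bring an action to the front, or insert a key action.
Two changes make the analysis of these moves short.
\begin{itemize}
\item We work with \emph{events}, which pair an action with the set of propositions that it flips.
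Under \textbf{D1'}, reordering a path leaves each event intact.
After this observation, the proof is about deleting letters from a word and does not have to track state labels.
\item We do not require the part of the behaviour that remains to be mimicked to be an infinite path.
It is an infinite word whose \emph{finite prefixes} can be executed.
This invariant is maintained by the pigeonhole principle alone, where the earlier proof builds a new infinite path with K\"onig's lemma.
\end{itemize}
The second change is also needed for correctness, since the new infinite path may not exist when the full system is infinitely branching.

Sections~\ref{sec:prelim} and~\ref{sec:stubborn} give the definitions and state the theorem, and Section~\ref{sec:proof} contains the whole proof.
Section~\ref{sec:counter} exhibits the gap just mentioned.
We compare with earlier proofs in Section~\ref{sec:related} and conclude in Section~\ref{sec:conclusion}.

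\section{Preliminaries}\label{sec:prelim}

We follow the setting of~\cite{NVW21}.
Fix a set $\Act$ of \emph{actions} and a set $\AP$ of \emph{atomic propositions}.

\begin{defi}
A \emph{labelled state transition system} (LSTS) $\TS=(S,\to,\hat s,L)$ consists of a set of states $S$, transitions ${\to}\subseteq S\times\Act\times S$, an initial state $\hat s\in S$ and a labelling $L\colon S\to 2^{\AP}$.
\end{defi}

None of these sets has to be finite, and an action may lead from one state to many.
Action $a$ is \emph{enabled} in $s$ if $s\tr{a}t$ for some $t$, and a \emph{deadlock} is a state without enabled actions.
A path $s_0\tr{a_1}s_1\tr{a_2}\cdots$ is \emph{complete} if it is infinite or ends in a deadlock.
We fix a set $\Inv\subseteq\Act$ of \emph{invisible} actions, subject to the requirement that $L(s)=L(t)$ whenever $s\tr{a}t$ and $a\in\Inv$.
All other actions are \emph{visible}.

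\begin{defi}
The \emph{no-stutter trace} of a path $s_0\tr{a_1}s_1\tr{a_2}\cdots$ is obtained from $L(s_0)L(s_1)\dots$ by deleting every entry that equals its predecessor.
Two paths are \emph{stutter equivalent} if their no-stutter traces coincide and both are finite or both are infinite.
Two LSTSs are \emph{stutter-trace equivalent} if each complete path from the initial state of either one is stutter equivalent to a complete path from the initial state of the other.
\end{defi}

\section{Stubborn Sets}\label{sec:stubborn}

A \emph{reduction function} $r\colon S\to 2^{\Act}$ selects the transitions $s\tr{a}t$ with $a\in r(s)$.
The \emph{reduced LSTS} $\TS_r$ is the part of $\TS$ that can be reached from $\hat s$ along selected transitions.
We write $S_r$ for its states and $\to_r$ for its transitions.
Thus, if $s\in S_r$, $a\in r(s)$ and $s\tr{a}t$, then $t\in S_r$ and $s\rtr{a}t$.

An action in $r(s)$ is a \emph{key action} in $s$ if it is enabled at the end of every finite path from $s$ that uses no action of $r(s)$.
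The empty path counts, so key actions are enabled in $s$.
The stubborn set conditions are the following; the first four are imposed on every state $s$.

\begin{description}
\item[D1'] Let $s=s_0\tr{a_1}\cdots\tr{a_n}s_n\tr{a}t_n$, where $a\in r(s)$ and none of the $a_i$ is in $r(s)$.
Then there is a path $s\tr{a}t_0\tr{a_1}\cdots\tr{a_n}t_n$.
For invisible $a$, it can be chosen such that $s_i\tr{a}t_i$ for all $0\le i\le n$.
\item[D2w] Unless $s$ is a deadlock, there is a key action in $s$.
\item[V] Either no visible action of $r(s)$ is enabled in $s$, or all visible actions belong to $r(s)$.
\item[I] If $s$ enables an invisible action, then some key action in $s$ is invisible.
\item[L] On every cycle of $\TS_r$, each visible action belongs to $r(s)$ for at least one state $s$.
\end{description}

The classical condition \textbf{D1} is \textbf{D1'} without its last sentence.
The conditions above describe \emph{weak} stubborn sets; strong stubborn sets are a special case.
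Our goal is the following result, which comprises Theorems~5.2 and~5.3 of~\cite{NVW21} and their consequence.
Finiteness of $\TS_r$ is a standing assumption there from the treatment of infinite paths onwards.

\begin{thm}[Neele, Valmari and Willemse]\label{thm:main}
Let $r$ satisfy \textbf{D1'}, \textbf{D2w} and \textbf{V}, and let $s\in S_r$.
\begin{enumerate}
\item Every path of $\TS$ from $s$ to a deadlock $d$ is stutter equivalent to a path of $\TS_r$ from $s$ to $d$ of the same length.
\item If $r$ also satisfies \textbf{I} and \textbf{L} and $S_r$ is finite, then every infinite path of $\TS$ from $s$ is stutter equivalent to a path of $\TS_r$ from $s$.
\end{enumerate}
Under the assumptions of (2), $\TS$ and $\TS_r$ are stutter-trace equivalent.
\end{thm}

\section{Correctness}\label{sec:proof}

Throughout this section, $r$ satisfies \textbf{D1'}, \textbf{D2w} and \textbf{V}.

\subsection{Events}

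The \emph{event} of a transition $s\tr{a}t$ is the pair $(a,\,L(s)\sdiff L(t))$, where $\sdiff$ denotes symmetric difference.
We call its second component the \emph{change}.
An event is said to be visible, or to be in $r(s)$, if this holds for its action.
Every path spells a \emph{word} of events.
We write $s\tr{w}t$ if some path from $s$ to $t$ spells $w$, and omit $t$ when it is irrelevant.
For a finite or infinite word $w$, let $\vis(w)$ be the subsequence of its visible letters.

The no-stutter trace of a path is found by starting with its first label and applying its non-empty changes one after another.
Only visible events have non-empty changes.
Hence:
\begin{equation}\tag{$*$}\label{eq:star}
\parbox{0.85\textwidth}{if two paths from the same state spell $w$ and $w'$, and $\vis(w)=\vis(w')$, then they have the same no-stutter trace.}
\end{equation}
Our first lemma lifts commutation from actions to events.

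\begin{lem}\label{lem:swap}
Let $s\in S_r$ and $s\tr{ue}t$, where the event $e$ is in $r(s)$ and no letter of the finite word $u$ is.
Then $s\rtr{e}s'\tr{u}t$ for some $s'$, and $\vis(ue)=\vis(eu)$.
\end{lem}
\begin{proof}
Let $s=s_0\tr{a_1}\cdots\tr{a_n}s_n\tr{a}t_n=t$ spell $ue$.
Condition \textbf{D1'} gives a path $s\rtr{a}t_0\tr{a_1}\cdots\tr{a_n}t_n$.

If $a$ is invisible, the transitions $s_i\tr{a}t_i$ give $L(s_i)=L(t_i)$ for all $i$.
If $a$ is visible, then it is an enabled visible action of $r(s)$, so all the $a_i$ are invisible by \textbf{V}.
This gives $L(s_0)=\dots=L(s_n)$ and $L(t_0)=\dots=L(t_n)$.

In both cases, each of $a,a_1,\dots,a_n$ makes the same change on the new path as on the old one, so the new path spells $eu$.
Moreover, either $e$ or all of $u$ is invisible, so $\vis(ue)=\vis(eu)$.
\end{proof}

\subsection{Deadlocking Paths}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
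Let $s\in S_r$ and $s\tr{w}d$, with $d$ a deadlock.
By~\eqref{eq:star}, it suffices to find $s\rtr{w'}d$ with $|w'|=|w|$ and $\vis(w')=\vis(w)$.
We use induction on $|w|$; the empty word is trivial.

If $w$ is not empty, \textbf{D2w} gives a key action in $s$.
It is not enabled in $d$, so $w$ has a letter in $r(s)$.
Write $w=uev$, where $e$ is the first such letter.
By Lemma~\ref{lem:swap}, $s\rtr{e}s'\tr{uv}d$ and $\vis(w)=\vis(euv)$.
Now apply the induction hypothesis to $s'\tr{uv}d$.
\end{proof}

\subsection{Infinite Paths}

From here on, we also assume \textbf{I}, \textbf{L} and finiteness of $S_r$.

\begin{defi}
A state $s$ \emph{admits} an infinite word $w$ if $s\tr{x}$ holds in $\TS$ for every finite prefix $x$ of $w$.
\end{defi}

Different prefixes may be executed along unrelated paths.

\begin{lem}\label{lem:step}
If $s\in S_r$ admits $w$, then there are a transition $s\rtr{e}s'$ and an infinite word $w'$, admitted by $s'$, such that one of the following holds:
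\begin{enumerate}
\item[(a)] $e$ is the first letter of $w$ that is in $r(s)$, and $w'$ is $w$ with this occurrence deleted;
\item[(b)] no letter of $w$ is in $r(s)$, $e$ is invisible, and $w'=w$.
\end{enumerate}
In both cases, $\vis(w)=\vis(ew')$.
\end{lem}
\begin{proof}
Suppose that $w$ has a letter in $r(s)$.
Write $w=uev$, where $e$ is the first such letter, and put $w'=uv$.
For every finite prefix $x$ of $v$ we have $s\tr{uex}$.
So Lemma~\ref{lem:swap} gives $s\rtr{e}\cdot\tr{ux}$, and also $\vis(w)=\vis(ew')$.

Otherwise, the first action of $w$ is enabled in $s$ and lies outside $r(s)$.
There is then an invisible key action $k$ in $s$: by \textbf{I} if that first action is invisible, and by \textbf{D2w} and \textbf{V} if it is visible.
Put $e=(k,\emptyset)$ and $w'=w$, so that $\vis(w)=\vis(ew')$.
For every finite prefix $x$ of $w$ we have $s\tr{xe}$, because $k$ is an invisible key action.
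So Lemma~\ref{lem:swap} gives $s\rtr{e}\cdot\tr{x}$.

In both cases, every sufficiently long prefix of $w'$ can be executed from some $s'$ with $s\rtr{e}s'$.
As $S_r$ is finite, one such $s'$ serves for infinitely many prefixes, and therefore for all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let the given path start in $s_0=s$ and spell $w_0$; then $s_0$ admits $w_0$.
Repeated use of Lemma~\ref{lem:step} yields an infinite path $\rho=s_0\rtr{e_0}s_1\rtr{e_1}\cdots$ and words $w_1,w_2,\dots$ with $\vis(w_i)=\vis(e_iw_{i+1})$ for all $i$.
Hence $\vis(e_0e_1\dots)$ is a prefix of $\vis(w_0)$.
By~\eqref{eq:star}, we are done if the two are equal.

Suppose that they are not.
Then, for all $i$ from some point on, $e_i$ is invisible and $\vis(w_i)$ is one and the same non-empty word.
Let $c$ be the first letter of that word, and let $p_i\in\mathbb{N}$ be the position of the first visible letter in $w_i$, which is $c$.
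As letters are only ever deleted, and $c$ is not, we have $p_{i+1}\le p_i$.
Whenever $c$ is in $r(s_i)$, case (a) applies and deletes a letter that precedes $c$, so $p_{i+1}<p_i$.
By \textbf{L} this happens for infinitely many $i$, since $S_r$ is finite and every suffix of $\rho$ thus contains a cycle.
But natural numbers cannot decrease infinitely often.
\end{proof}

The last claim of Theorem~\ref{thm:main} follows.
Parts (1) and (2) match every complete path of $\TS$ from $\hat s$ with a complete path of $\TS_r$.
Conversely, every complete path of $\TS_r$ is itself a complete path of $\TS$, because by \textbf{D2w} a deadlock of $\TS_r$ is a deadlock of $\TS$.

\begin{rem}
The proof shows more than was claimed, namely that a single reduced path has both the visible actions and the no-stutter trace of the given path.
Furthermore, the last sentence of \textbf{D1'} was used only to obtain $L(s_i)=L(t_i)$.
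For a constant labelling, this is automatic.
So the same proof shows that the classical conditions, with \textbf{D1} in place of \textbf{D1'}, preserve the sequences of visible actions (Theorems~3.5 and~3.10 of~\cite{NVW21}).
\end{rem}

\section{Counter-Example}\label{sec:counter}

This section is not needed for the proof.
It explains why, in Lemma~\ref{lem:step}, the words must be admitted rather than spelled by infinite paths.

Lemma~3.6 of~\cite{NVW21} and Lemma~2 of~\cite{NVW20} assert the following for a finite reduced LSTS: if an infinite path from $s$ uses no action of $r(s)$, then its sequence of actions can also be executed, as an infinite path, after a key action from $s$.
Their proofs apply the pigeonhole principle to the states at each depth after the key action.
However, only the states at depth zero are known to lie in $S_r$.
The argument is sound when $\TS$ is finitely branching, but the assertion fails in general.

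Let $\Act=\Inv=\{a,k\}$ and label all states with $\emptyset$.
The states are $\hat s$, $p$, $z$ and $y_\alpha$ for all ordinals $\alpha\le\omega$, and the transitions are
\begin{align*}
&\hat s\tr{a}p\tr{a}p, && y_\alpha\tr{a}y_\beta\quad(\beta<\alpha\le\omega), && z\tr{a}z,\\
&\hat s\tr{k}y_\omega, && p\tr{k}y_n\quad(n<\omega), && y_\alpha\tr{k}z\quad(\alpha\le\omega).
\end{align*}
Take $r(\hat s)=r(y_\omega)=\{k\}$, and $r(s)=\Act$ elsewhere.
The reduced LSTS is $\hat s\rtr{k}y_\omega\rtr{k}z\rtr{a}z$, which has three states.

Conditions \textbf{V} and \textbf{L} are vacuous, and the others need checking only in $\hat s$ and $y_\omega$.
In both states $k$ is a key action, which gives \textbf{D2w} and \textbf{I}.
For \textbf{D1'}, let $i\geq 1$.
A path $\hat s\tr{a^i}p\tr{k}y_n$ is matched by $\hat s\tr{k}y_\omega\tr{a}y_{n+i-1}\tr{a}\cdots\tr{a}y_n$, and a path $y_\omega\tr{a^i}y_n\tr{k}z$ is matched by $y_\omega\tr{k}z\tr{a^i}z$.
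The intermediate $k$-transitions are present in both cases.

The infinite path $\hat s\tr{a}p\tr{a}p\cdots$ avoids $r(\hat s)$, and the only reduced successor of $\hat s$ is $y_\omega$.
No infinite $a$-path starts in $y_\omega$, as ordinals cannot decrease forever.
This refutes the assertion.
On the other hand, $y_\omega$ does admit the word $(a,\emptyset)^\omega$, so our construction proceeds to $z$ and loops there.

\section{Related Work}\label{sec:related}

Theorem~\ref{thm:main} and condition \textbf{D1'} are due to Neele, Valmari and Willemse.
Their conference paper~\cite{NVW20} proves two lemmata and refers to~\cite{Val92} for the remainder of the argument.
Their journal paper~\cite{NVW21} gives the most complete proof that we know of, and is the closest earlier work.

Several ingredients of our proof come from these sources.
The two cases of Lemma~\ref{lem:step} are the two branches of Construction~1 in~\cite{Val92}, and our proof for deadlocks is the classical induction.
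The case distinction in Lemma~\ref{lem:swap} is that of \cite[Lemma~5.1]{NVW21}; we conclude from it that each event is preserved, and not just the no-stutter trace.
The choice of an invisible key action is taken from \cite[Lemma~2]{NVW20}.
Recording changes of propositions on transitions is also an old idea, used in compositional verification by Kaivola and Valmari~\cite{KV92} and by Hansen, Virtanen and Valmari~\cite{HVV03}.

The savings over~\cite{NVW21} are as follows.
Lemma~\ref{lem:swap} does the work of both Lemma~3.4 and Lemma~5.1 there, and no argument has to be repeated for state labels.
The construction of infinite paths in Lemma~3.6 disappears, and a single use of the pigeonhole principle in Lemma~\ref{lem:step} treats both moves.
The induction with two alternative invariants in Lemma~3.7, which is reopened in Lemma~3.8, becomes the equation $\vis(w)=\vis(ew')$.
Finally, the counting of steps in Lemma~3.9 becomes the remark that one position cannot decrease forever.

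Proofs for ample sets~\cite{Pel96,CGP99} also compare infinite executions through their finite prefixes, and use the cycle condition in a similar way to show that no action is postponed forever.
Brunner and Lammich~\cite{BL18} have mechanised such a proof.
These proofs rely on deterministic actions and an independence relation, neither of which is available under the assumptions of Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

Condition \textbf{D1'}, together with \textbf{V}, makes events commute in the way that \textbf{D1} makes actions commute.
Given this, a reduced path is obtained by deleting letters from a word, and \textbf{L} ensures that no visible letter stays behind.
The resulting proof is short and places no restriction on the size or the branching of the full system.
It may therefore be a convenient basis for the verification in a proof assistant that is called for in~\cite{NVW21}.

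\end{document}
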